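# Knot probabilities and a pattern theorem for unknotted equilateral random polygons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the probability $P_K(N)$ that an equilateral random polygon with $N$ edges has knot type $K$. Simulations suggest that $P_K(N)/P_0(N)$ grows like $N^{n_{\rm p}(K)}$, where $P_0$ is the unknot probability and $n_{\rm p}(K)$ is the number of prime components of $K$. We prove the lower bound in this law for every knot type. We also prove that the characteristic length of the unknot exists and is finite. The main step is a pattern theorem for unknotted equilateral polygons, whose existence was left open by Xiong, Taylor, Dennis and Whittington. Since the model has no excluded volume, this requires showing that a polygon of fixed knot type does not collapse. The matching upper bound on $P_K(N)$ is not proved here.

## 1. Introduction

A long flexible loop is seldom unknotted. Frisch and Wasserman [1] and Delbrück [2] conjectured this for ring polymers, and it was later proved for lattice polygons [3, 4] and for Gaussian polygons [5]. For *equilateral random polygons*, which are random walks with unit steps conditioned to close, Diao [6] proved that $P_0(N)\le\exp(-N^{\epsilon})$ for some $\epsilon>0$ and all large $N$.

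What is known about individual knot types in this model comes mainly from simulation [7–9]. Xiong, Taylor, Dennis and Whittington [7] found good agreement with
$$
P_K(N)\sim C_K N^{v_K}\exp(-N/N_K),\qquad N_K=N_0,\qquad v_K=v_0+n_{\rm p}(K), \tag{1}
$$
where $N_0\approx259.3$ and $v_0\approx-0.190$. They pointed out that the relation between the exponents would be explained by a pattern theorem for the unknot, together with localisation and independence of the prime components.

Here we prove that pattern theorem. It gives one side of (1) with no assumption of localisation or independence.

**Theorem 1.**

(a) *There is a constant $N_0$, with $1/\log2<N_0<\infty$, such that $P_0(N)=\exp(-N/N_0+o(N))$.*

(b) *For each prime knot $J$ there is $r_J>0$ with the following property. If $K$ has $m_J$ prime components of type $J$ for each $J$, then for all large $N$*
$$
P_K(N)\ \ge\ \tfrac12\,P_0(N)\prod_J\frac{(r_JN)^{m_J}}{m_J!}. \tag{2}
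$$
*In particular, $P_K(N)\ge c_KN^{n_{\rm p}(K)}P_0(N)$ with $c_K>0$.*

Knot types are oriented, and mirror images are distinguished. Merging types, as in [7], only increases $P_K$.

If the first relation in (1) holds for $K$ and for the unknot, Theorem 1 shows that $N_K\ge N_0$, and that $v_K\ge v_0+n_{\rm p}(K)$ when $N_K=N_0$. Thus a trefoil exponent below one, with the common decay length, *forces* a negative power law for the unknot.

A *pattern* is a prescribed piece of path in an otherwise empty ball; Section 2.2 gives the precise definition.

**Theorem 2.** *For every unknotted pattern there are $\delta,c>0$ such that, for large $N$, a polygon conditioned to be unknotted contains the pattern more than $\delta N$ times with probability at least $1-e^{-cN}$.*

*More generally, for every $K$ there is $\delta>0$ such that $\limsup N^{-1}\log P_K(N)$ strictly decreases when only polygons with at most $\delta N$ occurrences are counted.*

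We say that a polygon *occupies* a cube of the unit grid if it has a vertex there.

**Theorem 3.** *For every $K$ there are $\theta,c>0$ such that, for large $N$, a polygon conditioned to have type $K$ occupies at least $\theta N$ cubes with probability at least $1-e^{-cN}$.*

The difficulty is that edges have no thickness, so a polygon might be too dense everywhere for a pattern to fit. Being dense has only a subexponential cost, while being unknotted has an exponential one. The proof overcomes this in three steps:

- A Seifert surface shows that most short pieces of a polygon of fixed knot type can be studied with the other strands deleted.
- A three-strand tangle then shows that a dense polygon of fixed knot type loses half of the possible directions at almost every step, for a total cost of about $2^{-N}$.
- Unknotted polygons are exponentially more common than this.

Section 2 sets up the model and the tools. Section 3 bounds the probability of collapse, Section 4 proves the theorems, and Section 5 discusses what remains open.

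### 1.1. Comparison with lattice polygons

The lattice results [3, 4] rest on Kesten's pattern theorem [11], and [5] uses a continuum version of it. These concern ensembles with unrestricted knot type, so they say nothing about the rare polygons that are unknotted. The lattice form of (1) was conjectured by Orlandini, Tesi, Janse van Rensburg and Whittington [12]. Recent simulations of self-avoiding polygons off the lattice support it, with a Poisson law for the prime components [10].

The closest rigorous result is that of Beaton *et al* [13]. They prove a pattern theorem for unknots, and both the upper and lower power-law bounds, in the $2\times1$ lattice tube. Chapman [14] has a pattern theorem for unknot diagrams. Our deduction of (2) from Theorem 2 follows the idea of [13]. The counting of insertions in Section 4.2 is in the style of Kesten [11] and Madras [15].

## 2. Methodology and definitions

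### 2.1. The random polygon model

An $n$-step *path* has vertices $x_0,\dots,x_n\in\mathbb R^3$, unit steps $\xi_t=x_t-x_{t-1}$ and edges $e_t=[x_{t-1},x_t]$. *Height* means the third coordinate. Let $\sigma$ be the uniform probability measure on the unit sphere, and let $\Pr$ be the law of the walk from the origin with independent steps. Sets of paths with arbitrary starting point are measured by $\mathrm dx_0\,\sigma^{n}$. Any other vertex can be used in place of $x_0$.

Paths with displacement $z$ carry the measure
$$
\mu_n^z=\delta(\xi_1+\dots+\xi_n-z)\prod_t\sigma(\mathrm d\xi_t).
$$
Its mass is the end-to-end density $q_n(z)$. Recall that $q_2(z)=1/(8\pi|z|)$ for $|z|<2$, and that $q_n\le1/(8\pi)$ for $n\ge3$.

Put $\nu_N=\mu_N^0$, and let $Z_K(N)$ be the $\nu_N$-measure of the polygons of type $K$. Then $P_K(N)=Z_K(N)/q_N(0)$, and $q_N(0)$ has order $N^{-3/2}$. We write
$$
\lambda_K=\limsup_{N\to\infty}N^{-1}\log Z_K(N)\le0 .
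$$

We use four elementary facts.

**(F1)** The measure $\nu_N$ is invariant under rotation, cyclic relabelling and reversal. An event determined by the first $N-3$ steps has $\nu_N$-measure at most its probability under $\Pr$.

**(F2)** Select disjoint subpaths with $n_1,n_2,\ldots\ge2$ steps. Then $\nu_N$ is an integral of $\prod_i\mu_{n_i}^{z_i}$ over the other steps and the displacements $z_i$. The integrating measure does not depend on the $n_i$.

**(F3)** Take a neighbourhood of a path with $n\ge3$ steps that does not lie in a line. Its $\mu_n^z$-measure is bounded below for all endpoints near the original ones. This holds because the endpoint map is a submersion at that path.

**(F4)** Let $S$ be a segment determined by the first $t-2$ steps, and let $\eta\le1/4$. Given these steps,
$$
\Pr\big(\operatorname{dist}(e_t,S)<\eta\big)\le3\sqrt\eta .
$$

To see (F4), recall that each component of a step is uniform on $[-1,1]$. So $x_{t-1}$ is within $\sqrt\eta$ of $S$ with probability at most $\sqrt\eta$. If it is not, then $\xi_t$ must have component at most $2\sqrt\eta$ normal to a plane through $S$ and $x_{t-1}$.

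### 2.2. Patterns

A *pattern* consists of a closed ball $Q$ centred at the origin and an embedded path $p_0,\dots,p_k$, with $k\ge2$. The end vertices lie outside $Q$, and the others lie in its interior. The knot type of the pattern is that of the arc in $Q$. We also fix a positive tolerance, so small that moving the vertices by less than it preserves these properties and the knot type.

The pattern *occurs* at step $i$, where $0\le i\le N-k$, if the following hold with $y=x_i-p_0$:

- each $x_{i+j}$ is within the tolerance of $y+p_j$;
- no other edge of the polygon meets $y+Q$.

We call $y$ the centre of the occurrence.

The next lemma lets us construct equilateral paths from arbitrary polygonal ones.

**Lemma 4.** *Let $\Gamma$ be a finite union of disjoint embedded polygonal arcs, and let $Q$ be a closed ball. Mark some segments of $\Gamma$ that miss $Q$. An isotopy fixing the other segments replaces each marked segment by a path of unit edges. The moving parts miss $Q$ and stay within distance $2$ of the marked segments.*

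*Proof.* Bend each marked segment slightly at its midpoint, so that no marked segment is perpendicular to another segment. We treat the marked segments one at a time.

Let $S$ be the current one, and let $p\in S$. Consider the circle of unit vectors $n$ perpendicular to $S$. The other segments obstruct finitely many of these directions from $p$, and $Q$ obstructs less than half of them. Hence, for an open set of $n$, the rectangle of width one in direction $n$ over a neighbourhood of $p$ in $S$ misses $Q$ and meets $\Gamma$ only in $S$.

By compactness, $S$ can be cut into short pieces, each with such a rectangle. Replace each piece by the two unit sides of an isosceles triangle in its rectangle. Away from their bases, the triangles lie in disjoint slabs perpendicular to $S$, so this is an isotopy. Generic choices of $n$ keep the new edges from being perpendicular to the remaining marked segments. ∎

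### 2.3. A tangle that detects knotting

For $a=1,2,3$, put $d_a=(\cos\frac{2\pi a}3,\sin\frac{2\pi a}3)$, and let $d_a^\perp$ be its rotation through $+\pi/2$. Strand $a$ of the *crown* consists of two rays from the *corner* $(-d_a-d_a^\perp/10,\,0)$. One has direction $(0,0,-1)$ and the other has direction $(d_a,-1)$. We cut the strands off at the cylinder of radius $2$ about the vertical axis, between heights $-4$ and $1$.

Thus three strands rise through the base, turn, and leave through the side, each passing under the next. This is the crown of ropework.

The standard generators $s_1,s_2$ of the three-strand braid group act linearly on triples of Fox colours. The generator $s_1$ acts by
$$
(b_1,b_2,b_3)\mapsto(b_1,b_2,b_3)+(b_2-b_1)(1,1,0), \tag{3}
$$
and $s_2$ acts similarly on the last two entries. A *double crown* is a crown joined, base to base, to its mirror image by a braid that acts on colours modulo $49$ as $s_1^7$ does. The Appendix fixes the diagram used for this joining, and proves the following.

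**Lemma 5.** *A double crown is not a subtangle of an unlink.*

Three paths with $n$ steps form an *$\varepsilon$-forbidden triple* if there are a smooth ball $B$ and an index $i$ with these properties:

- In each path, the subpath $e_i,\dots,e_n$ has its ends outside $B$ and meets $B$ transversally in a single arc.
- Each *trunk* $e_{i+1},\dots,e_{n-1}$ lies in the interior of $B$, and $B$ lies in the open $\varepsilon$-neighbourhood of each trunk.
- The three arcs form a double crown in $B$.

For fixed $B$ and $i$, this is an open condition on the triple.

Let $G$ be the finite image of the braid group in $GL_3(\mathbb Z/49)\times S_3$, and put $w=|G|+4$.

## 3. The probability of collapse

This section proves the following estimate.

**Proposition 6.** *For every $K$ and $\kappa>1/2$ there is $\theta>0$ such that, for large $N$, the polygons of type $K$ occupying at most $\theta N$ cubes have $\nu_N$-measure at most $\kappa^N$.*

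### 3.1. Finding double crowns

**Lemma 7.** *Let $j\ge w$. Let $\mathcal G$ be a compact set of paths $(u,\tau,v)$, each consisting of a step $u$, a $j$-step path $\tau$ and a step $v$. Put*
$$
U(\tau)=\big\{u:\ \sigma\{v:(u,\tau,v)\in\mathcal G\}>\tfrac12\big\}.
$$
*If $\sigma(U(\tau))>1/2$ for a set of $\tau$ of positive measure, then $\mathcal G$ contains an $\varepsilon$-forbidden triple for every $\varepsilon>0$.*

*Proof.* By the theorems of Lebesgue and Fubini, we can fix $\tau$ so that $\sigma(U(\tau))>1/2$ still holds when only embedded density points of $\mathcal G$ are counted. We define $U(\tau)$ in this way from now on. Let $\tau$ have vertices $x_0,\dots,x_j$ and steps $\xi_1,\dots,\xi_j$. We may assume that any three consecutive steps are linearly independent.

*The ends.* A subset of the sphere of measure greater than $1/2$ meets its antipodal image in positive measure. Choose $u_1,u_2,u_3$ in general position with $\pm u_a\in U(\tau)$. Change their signs so that $\xi_1$ is a positive combination of the $-u_a$. In the same way, choose independent $v_1,v_2,v_3$ such that each $(u_a,\tau,v_a)$ is an embedded density point and $-\xi_j$ is a positive combination of the $v_a$.

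In the crown, the downward direction is a positive combination of the three slanted directions. So one linear image of the crown has ray directions $\xi_1$ and $-u_a$, and another has ray directions $-\xi_j$ and $v_a$. Exchanging two strands of the crown reverses the orientation of such a linear map. We can therefore make the two images have opposite handedness. Let $y_0^a$ and $y_j^a$ be their corners.

*The trunk.* We choose vectors $y_m^a$, for $0<m<j$, satisfying the linearised unit-length conditions
$$
(y_m^a-y_{m-1}^a)\cdot\xi_m=0\qquad(1\le m\le j).
$$
Let $n_m$ be a unit normal to $\xi_m$ and $\xi_{m+1}$, with signs chosen so that $\det(n_m,n_{m+1},\xi_{m+1})>0$. For $2\le m\le j-2$, set $y_m^a=\pi_m(a)\,n_m$. Here $\pi_m$ is a permutation of $\{1,2,3\}$, and $\pi_2=\pi_{j-2}$ is the identity. The conditions then determine $y_1^a$ and $y_{j-1}^a$ up to multiples of $n_1$ and $n_{j-1}$. Choose these multiples, and perturb the corners slightly, so as to be in general position.

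Each $(u_a,\tau,v_a)$ is a density point. So, as $r\to0$, the set $\mathcal G$ contains a path with inner vertices $x_m+ry_m^a+o(r)$ and outer steps $u_a+o(1)$ and $v_a+o(1)$. For small $r$, these three paths form a braid in a tube of radius $O(r)$ about $\tau$, with a crown at each end.

*The braid.* Between $x_m$ and $x_{m+1}$, for $2\le m<j-2$, the rescaled transverse position of strand $a$ moves linearly from $\pi_m(a)n_m$ to $\pi_{m+1}(a)n_{m+1}$. Project the transverse plane by the functional equal to $1$ on both $n_m$ and $n_{m+1}$. If $\pi_{m+1}=\pi_m$, there is no crossing. If they differ by an exchange of consecutive values, there is one crossing, always of the same sign.

The braid is therefore $\beta'\beta\beta''$, where $\beta'$ and $\beta''$ are fixed. The factor $\beta$ can be any pure braid given by a word of at most $|G|$ generators of that sign. Since $G$ is finite, such words represent every element of $G$ with trivial permutation. The braids $s_1^{49}$ and $s_2^{49}$ induce transpositions and act trivially on colours modulo $49$. Hence every matrix that occurs in $G$ occurs with trivial permutation.

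Choose $\beta$ so that the whole braid acts as $s_1^7$. For $B$, take the tube together with the two small cylinders containing the crowns, with corners smoothed. ∎

Now fix $W>w$ and $\gamma>0$. For a set $\mathcal S$ of $(W+1)$-step paths, let $E(\mathcal S)$ consist of the $W$-step paths that extend to a member of $\mathcal S$ for a set of last steps of measure at least $1/2+\gamma$. Put
$$
p=10(W+3)^3\,2^{w-W}.
$$
An *$\eta$-box* is the set of $(W+1)$-step paths whose vertices lie in prescribed closed cubes of the grid $\eta\mathbb Z^3$.

**Lemma 8.** *For every $\varepsilon>0$ there is $\eta>0$ such that each finite union $\mathcal S$ of $\eta$-boxes satisfies at least one of the following.*

(i) *There are three boxes in $\mathcal S$ such that every choice of one path from each is an $\varepsilon$-forbidden triple, always with the same $B$ and $i$.*

(ii) *For every ball of radius $3$, the members of $E(\mathcal S)$ starting in that ball have measure at most $p$.*

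*Proof.* First let $\mathcal S$ be any compact set with no $\varepsilon$-forbidden triple. For each $i\le W-w$, apply Lemma 7 to the subpaths $e_i,\dots,e_{W+1}$ of its members. For almost every choice of $e_{i+1},\dots,e_W$, the $i$th step of a member of $E(\mathcal S)$ is then confined to a set of measure at most $1/2$.

Integrate over steps $1,\dots,W-w$ in that order, then over the other steps and the last vertex. The last vertex lies in a ball of radius $W+3$. So the measure in (ii) is at most
$$
\tfrac{4\pi}3(W+3)^3\,2^{w-W}<p/2 .
$$

Now suppose that sets $\mathcal S_k$, with mesh tending to zero, violate both (i) and (ii). Translate the offending balls to the origin, and retain only the paths starting in the closed ball. A subsequence converges in the Hausdorff metric to a compact set $\mathcal S_\infty$. By openness, $\mathcal S_\infty$ has no $\varepsilon$-forbidden triple, so $E(\mathcal S_\infty)$ has measure less than $p/2$.

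Let $\mathcal S_\infty^\zeta$ be the closed $\zeta$-neighbourhood of $\mathcal S_\infty$. The sets $E(\mathcal S_\infty^\zeta)$ decrease to $E(\mathcal S_\infty)$ as $\zeta\downarrow0$, so one of them has measure less than $p$. It contains $E(\mathcal S_k)$ for large $k$, a contradiction. ∎

### 3.2. Isolating pieces of a polygon

The *window* $\Omega_t$ is the subpath $e_{t-W},\dots,e_t$. The following definitions involve parameters $L>W$ and $0<4\varepsilon<\varepsilon_1<1$.

Call $\Omega_t$ *clear* if $2L<t<N-2L-3$ and any two non-adjacent edges with indices in $[t-2L,t+2L]$ are at least $\varepsilon_1$ apart.

Let $F$ be a Seifert surface of the polygon. Intersect $F$ with the open $\varepsilon$-neighbourhood of $\Omega_t$, and take the component containing $\Omega_t$. Call a clear window *isolated* if this component meets no edge $e_y$ with $|y-t|>L$.

**Lemma 9.** *Given $g$, $W$ and $\alpha\in(0,1)$, the parameters $L,\varepsilon_1,\varepsilon$ can be chosen so that the following holds for large $N$, outside a set of $\nu_N$-measure $4^{-N}$. For every Seifert surface of genus $g$, all but $3\alpha N$ windows are isolated.*

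*Proof.* Put $L=\lceil4^{g+1}(W+2)/\alpha\rceil$.

*Windows that are not clear.* By (F4), a window away from the ends fails to be clear with probability at most $3(4L+1)^2\sqrt{\varepsilon_1}$. These events are independent for distinct $t$ in one residue class modulo $4L+2$. By (F1) and a union bound over sets of indices, we can choose $\varepsilon_1$ so that at most $\alpha N$ windows are not clear, outside a set of measure $5^{-N}$. We take $1/\varepsilon_1$ to be an integer.

*Chords.* A clear window that is not isolated has a *chord*. This is a properly embedded arc in $F$, lying within $\varepsilon$ of $\Omega_t$, from $x_t$ to an interior point of some $e_y$ with $|y-t|>L$. We may take all endpoints of chords to be distinct. Suppose that at least $\alpha N$ clear windows have a chord with $y<t$. The case $y>t$ is the same with the order reversed.

Cap $F$ with an abstract disc, and close each chord across this disc. This gives each chord one of $4^g$ homology classes modulo $2$. Two disjoint chords of the same class do not interlace along the polygon. Indeed, interlacing would give intersection number one, whereas a class on an orientable surface has self-intersection zero.

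Divide the indices into blocks of length $L$. At least $\alpha N/(2L)$ blocks contain more than $4^g(W+2)$ of the indices under consideration. In each such block, choose $t<t'$ with $t'-t\ge W+2$ whose chords have the same class. The two windows are at least $\varepsilon_1$ apart, so their chords are disjoint. The other ends of both chords precede the block, so the chords are nested:
$$
y'<y<t<t' ,
$$
where the letters also denote the positions of the endpoints. Call $(y,t)$ the *inner* chord and $(y',t')$ the *outer* chord.

*A non-interlacing family.* Colour each block by three data:

- the parity of the block;
- the homology class of its two chords;
- the cubes of side $\varepsilon_1/10$ containing the vertices of its two windows, modulo $10L\,\mathbb Z^3$.

The number $\chi$ of colours does not depend on $\varepsilon$ or $N$. Each pair of windows has diameter at most $2L$. So two pairs of the same colour either agree to within $\varepsilon_1/5$ or are far apart. In both cases, the inner chord of one pair is disjoint from the outer chord of the other.

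It follows that inner chords of the same colour do not interlace. Suppose that they did, with $y_1<y_2<t_1<t_2$. Then $y_1'<y_2<t_1'<t_2$, so the second inner chord would interlace the first outer chord. This is impossible.

We have found at least $\alpha N/(2L\chi)$ non-interlacing pairs $(y,t)$. Their indices $t$ are more than $L$ apart, and $e_y$ comes within $\varepsilon$ of $\Omega_t$ for each pair.

*Counting.* By bracket matching, a non-interlacing family is determined by its set of $t$'s and its multiset of $y$'s. There are therefore at most $8^N$ families. For a fixed family, expose the walk in order and apply (F4). The total measure is at most
$$
8^N\big(3(W+1)\sqrt\varepsilon\,\big)^{\alpha N/(2L\chi)},
$$
which is less than $5^{-N}$ for small $\varepsilon$. The exceptional event is defined by distances alone, so it does not depend on $F$. ∎

### 3.3. Proof of Proposition 6

We may assume $\kappa<1$. Let $g$ be the genus of $K$, and choose constants in the following order.

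1. Choose $\gamma>0$ with $\kappa_1=1/2+3\gamma<\kappa$.
2. Choose $W>w$ with $p\,\kappa_1^{-W-3}\le\gamma$. This is possible because $2\kappa_1>1$.
3. Choose $\alpha$ with $\gamma^{-4\alpha}\kappa_1<\kappa$.
4. Take $L,\varepsilon_1,\varepsilon$ from Lemma 9 and $\eta$ from Lemma 8.

Let $T$ bound the number of $\eta$-boxes containing a path that starts in a given unit cube.

Consider a polygon of type $K$ that occupies at most $\theta N$ cubes and lies outside the exceptional set of Lemma 9. Choose a Seifert surface $F$ of genus $g$. Assign each window to a box containing it. Let $\mathcal S$ be the union of the boxes that receive at least $g+1$ isolated windows. If $gT\theta\le\alpha$, all but $4\alpha N$ windows lie in $\mathcal S$.

We claim that alternative (i) of Lemma 8 fails for $\mathcal S$. Suppose that it holds, and perturb $B$ to be transverse to $F$. Each isolated window in the three boxes contributes an arc in $B$, and distinct windows contribute distinct arcs. The component of $F\cap B$ containing this arc meets the polygon in nothing else. Distant edges are excluded by isolation, and nearby edges by clearness.

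At most $g$ components of $F\cap B$ have positive genus. We can therefore choose one window from each box whose component is planar. Each of these three disjoint surfaces has one boundary curve consisting of its arc and an arc in $\partial B$. Its other boundary curves lie in $\partial B$. Cap those other curves by disjoint discs outside $B$, starting with innermost ones. We obtain three disjoint discs whose boundary is an unlink containing a double crown. This contradicts Lemma 5.

So $\mathcal S$ satisfies (ii). Fix any such $\mathcal S$. For the free walk, let $a_t$ be the expectation of $\gamma^{X_t}$, where $X_t$ counts the windows $\Omega_u\notin\mathcal S$ with $u\le t$. There are two cases at step $t$.

- If $e_{t-W},\dots,e_{t-1}$ is not in $E(\mathcal S)$, the new factor has conditional mean at most $1/2+2\gamma$.
- Given the first $t-W-4$ steps, this subpath lies in $E(\mathcal S)$ with probability at most $p$. This is because its starting point has density at most one and lies in a ball of radius $3$.

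Hence
$$
a_t\le(\tfrac12+2\gamma)\,a_{t-1}+p\,a_{t-W-4}\qquad(t>W+4),
$$
and induction gives $a_t\le\kappa_1^{\,t-W-4}$. By (F1), the polygons with at most $4\alpha N$ windows outside $\mathcal S$ have measure at most $\gamma^{-4\alpha N}\kappa_1^{\,N-W-7}$.

The occupied cubes form a connected set, containing a fixed cube, in a graph of degree $26$. For large $N$ there are at most $100^{\theta N}$ such sets. So there are at most $(100\cdot2^T)^{\theta N}$ choices of $\mathcal S$, and the measure to be estimated is at most
$$
4^{-N}+(100\cdot2^T)^{\theta N}\,\gamma^{-4\alpha N}\,\kappa_1^{\,N-W-7}.
$$
For small enough $\theta$, this is less than $\kappa^N$ for all large $N$. ∎

## 4. Results for knot probabilities

### 4.1. Existence of the decay rate

**Lemma 10.** *For large $N$, the polygons whose height has exactly one local maximum and varies by at least $N/5$ have measure at least $c\,2^{-N}N^{-3}$, with $c>0$. In particular, $\lambda_0\ge-\log2$.*

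*Proof.* Let $n=\lfloor(N-2)/2\rfloor$. With probability $2^{-n-1}$, an $n$-step walk rises at every step and gains height at least $n/2$. By the Cauchy–Schwarz inequality, two independent walks do this and end in the same grid cube of side $1/2$ with probability at least $c\,4^{-n}n^{-3}$.

Follow the first walk up and the reverse of the second down. Add one more downward step if $N$ is odd. The remaining gap is less than $2$, so two steps close it with weight at least $1/(16\pi)$. For half of this weight, the middle vertex is no higher than the average of its neighbours, so it is not a local maximum. Finally, a knot with one local maximum is trivial. ∎

**Proposition 11.** *The sequence $N^{-1}\log Z_0(N)$ converges to $\lambda_0$.*

*Proof.* We open unknotted polygons, join them in pairs, and apply approximate subadditivity.

Let $\mathbf k=(0,0,1)$. By (F3), there is $\delta_0>0$ such that, for $t=3,4$ and $|z-\mathbf k|\le3\delta_0$, the paths that rise at every step have $\mu_t^z$-measure bounded below.

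Call a path a *hook* if its two ends are within $\delta_0$ of each other, both are higher than all its other vertices, and joining them by a segment gives an unknot. Let $H(n)$ be the probability that an $n$-step walk is a hook. Join a hook to an inverted hook above it, using a rising path of $t$ steps and a falling path of three steps. The result is unknotted, so
$$
Z_0(n+n'+t+3)\ge c\,H(n)H(n'),\qquad t=3,4. \tag{4}
$$
We shall show that, for large $N$ and integers $\ell$ with $N^{2/3}/20\le\ell\le N^{2/3}$,
$$
H(N+2\ell)\ge\exp(-N^{3/4})\,Z_0(N). \tag{5}
$$

*Finding a vertex to open.* Put $\eta=\exp(-N^{2/3})$ and $\phi=N^{-3}$. Call an edge *bad* if it is within $\eta$ of a non-adjacent edge. Suppose there are at least $\sqrt N/3$ bad edges. Then, possibly after reversal, at least $\sqrt N/13$ edges of one parity among the first $N-3$ are within $\eta$ of an earlier non-adjacent edge. By (F1) and (F4), this has measure at most
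$$
2N^{\sqrt N}(3N\sqrt\eta)^{\sqrt N/13}\le4^{-N}.
$$
By Lemma 10, these polygons are negligible compared with $Z_0(N)$.

Call a vertex $v$ *exposed* if:

- neither edge at $v$ is bad;
- no vertex is more than $2\sqrt N$ above $v$;
- the upward cone at $v$ of half-angle $\phi$ misses every edge not containing $v$.

In each remaining polygon, some vertex within $\sqrt N+1$ steps of the highest vertex satisfies the first condition. It satisfies the second for every choice of vertical within angle $1/N$ of $\mathbf k$. Seen from $v$, each other edge is an arc of a great circle. So the third condition removes only area $O(\phi)$ from this cap of directions. By rotational and cyclic invariance, the unknots with $x_0$ exposed have measure at least $cN^{-3}Z_0(N)$.

*Opening it.* Let $a$ and $b$ be the neighbours of $v=x_0$. Since $|a-b|\ge\eta$, we have $q_2(a-b)\le1/\eta$. Deleting $v$ therefore leaves a set of $(N-2)$-step walks of probability at least $c\eta N^{-3}Z_0(N)$.

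Almost surely, some vertical plane through $v$ separates $a$ from $b$. Put $\eta'=\eta\phi/10$. Extend the walk from $a$ by one step to a point $v'$ within $\eta'$ of $v$, on the same side of the plane as $a$. Then add $\ell$ steps, each within angle $\phi/4$ of $\mathbf k$ and each moving away from the plane. Extend the other end from $b$ in the same way, through a point $v''$. These extensions have probability at least $(c\eta'^2)^2(c\phi^2)^{2\ell}$.

The result is a hook. Its ends are clearly close together and high enough, so only the knot type needs checking. The new vertices lie in the $\eta'$-neighbourhood of the upward cone at $v$ of half-angle $\phi/4$. This convex set, truncated far above, misses all the unchanged edges.

Replacing $v$ by the short segment $v'v''$ does not change the knot type, since the two edges at $v$ are not bad. This polygon and the closed-up extended path agree outside the convex set. Inside it, each consists of one arc crossing the vertical plane once. Each half of either arc can be closed along the boundary of its convex half to give a curve with one local maximum. So both arcs are unknotted, and the extended path is a hook. The total cost is $\exp(-O(N^{2/3}\log N))$, which proves (5).

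*Taking the limit.* Put $u(N)=\lfloor N^{2/3}\rfloor$ and $h(N)=\log Z_0(N-u(N))$. For large $N\le M\le2N$, the integer $u(N)+u(M)-u(N+M)$ lies between $0.4N^{2/3}$ and $0.6N^{2/3}$. Write it as $2\ell+2\ell'+t+3$, with $|\ell-\ell'|\le1$ and $t\in\{3,4\}$. Then (4) and (5) give
$$
h(N+M)\ge h(N)+h(M)-3(N+M)^{3/4}.
$$

We now use the theorem of de Bruijn and Erdős [18], in the form given in [19]. It states that $h(N)/N$ has a limit if $h(N+M)\ge h(N)+h(M)-f(N+M)$ for all large $N\le M\le2N$, where $f\ge0$ is increasing and $\sum f(n)/n^2<\infty$. Since $N-u(N)$ takes every large integer value, the proposition follows. ∎

### 4.2. Inserting patterns

Fix an unknotted pattern whose ball has radius $R$, and put $r=R+7$. Write $B(y,r)$ for the closed ball of radius $r$ about $y$.

**Lemma 12.** *Given $\rho$ and $\varepsilon>0$, there are a finite list of moves and a constant $c>0$ with the following property. Suppose that a polygon with more than $\rho$ edges satisfies these conditions at a point $y$:*

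- *it has a vertex in $B(y,1)$;*
- *at most $\rho$ edges meet $B(y,r+1)$;*
- *non-adjacent edges among these are at least $\varepsilon$ apart.*

*Then some move in the list replaces disjoint subpaths in $B(y,r)$ by paths in $B(y,r)$ with the same ends. The move specifies the numbers of old and new steps, each at least three. The replacements that preserve the knot type, and give an occurrence centred in $B(y,1)$, have $\prod_i\mu_{n_i}^{z_i}$-measure at least $c$.*

*Proof.* Take $y=0$. The edges meeting $B(0,r)$ form a family of disjoint embedded paths whose ends are not in the interior of that ball. The separation assumption also keeps adjacent edges from folding onto each other. So all these families lie in a compact set of embedded families. By compactness, it is enough to find a move that works on a neighbourhood of any one family.

Select the maximal runs of consecutive edges meeting $B(0,R+3)$ that contain an edge meeting $B(0,R+2)$. Each run has at least three edges and lies in $B(0,R+4)$.

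Because the pattern is unknotted, an isotopy supported in $B(0,R+2)$ turns a short piece of one edge into the pattern and pushes everything else out of its ball. We may take the result to be polygonal. Apply Lemma 4 to all segments of the altered runs, other than the edges of the pattern. This gives equilateral runs in $B(0,R+6)$, none lying in a line.

The isotopy class of a tangle is locally constant, and occurrence of the pattern is an open condition. So for nearby families, all nearby replacements also work. Their measure is bounded below by (F3). ∎

**Proposition 13.** *Suppose that $\lambda_K\ge-\log2$, and let $\theta>0$. There is $\delta>0$ such that the following polygons have measure at most $e^{(\lambda_K-\delta)N}$ for large $N$: those of type $K$ that occupy at least $\theta N$ cubes and contain at most $\delta N$ occurrences of the pattern.*

*Proof.* Put $D=\lceil2r\rceil+20$, $\theta'=\theta/(4D^3)$ and $\rho=1/\theta'$. Divide the centres of the unit cubes into $D^3$ classes modulo $D\mathbb Z^3$. Some class contains at least $4\theta'N$ centres of occupied cubes. We fix the class, at the cost of a factor $D^3$. Its centres have balls $B(y,D/2)$ with disjoint interiors.

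Discard the boundedly many centres within $D$ of the origin. Discard also the centres, at most $\theta'N$ in number, with more than $\rho$ vertices at distance less than $D/2$.

Suppose that a remaining centre violates the separation condition of Lemma 12. Then some nearby edge $e_t$, with $t\le N-3$, is within $\varepsilon$ of an earlier non-adjacent edge, while at most $\rho$ earlier edges come within distance $3$ of $x_{t-2}$. Different centres give different $t$. Apply (F4) to the indices $t$ of one parity. The polygons with $\theta'N$ such centres have measure at most
$$
2^N(3\rho\sqrt\varepsilon)^{\theta'N/2},
$$
which is less than $e^{-N}$ for small $\varepsilon$. This is negligible, since $\lambda_K>-1$.

Let $A$ be the set of remaining polygons. Lemma 12 applies to each of them at no fewer than $\theta'N$ centres. Put $m=\lfloor\delta N\rfloor$. Choose $m$ of these centres and carry out a move at each. The moves take place in disjoint balls and do not affect the root. They change $N$ by at most $k_0m$, for a constant $k_0$.

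Record the centres, the moves and the positions of the replaced subpaths. For a fixed record, the old subpaths have total weight at most one, and the new ones have weight at least $c^m$. By (F2), the outputs have measure at least $c^m$ times that of the inputs.

An output has at most $2m$ centres with an occurrence centred within distance $1$. These include the chosen centres, which can therefore be recovered in at most $4^m$ ways. Boundedly many edges meet each chosen ball $B(y,r)$. So the rest of the record can be recovered in at most $C^m$ ways, for a constant $C$. Hence
$$
\binom{\lceil\theta'N\rceil}{m}\,c^m\,\nu_N(A)\ \le\ (4C)^m\sum_{|N'-N|\le k_0m}Z_K(N').
$$

The binomial coefficient is at least $(\theta'/\delta)^m$. The sum is at most $\exp(\lambda_KN+k_0m+o(N))$. So
$$
\nu_N(A)\le\Big(\frac{4Ce^{k_0}\delta}{c\,\theta'}\Big)^{m}e^{\lambda_KN+o(N)} .
$$
None of the constants depends on $\delta$. We choose $\delta$ small enough that the bracket is less than $e^{-2}$. ∎

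### 4.3. The unknot

Take an unknotted pattern with two local maxima of height, and with a tolerance small enough to preserve them. It never occurs in the polygons of Lemma 10, and those polygons occupy at least $N/5$ cubes. Proposition 13 therefore gives the strict inequality
$$
\lambda_0>-\log2. \tag{6}
$$

Now choose $\kappa$ with $1/2<\kappa<e^{\lambda_0}$, and let $\theta$ be given by Proposition 6. For any unknotted pattern, Propositions 6 and 13 show that the unknots with at most $\delta N$ occurrences have measure at most
$$
\kappa^N+e^{(\lambda_0-\delta)N}.
$$
By Proposition 11, this is an exponentially small fraction of $Z_0(N)$. This proves the first part of Theorem 2.

### 4.4. Probability ratios

Let $J$ be a prime knot. Use Lemma 4 to tie $J$ in the vertical axis with an equilateral path from $0$ to $\mathbf k$, having $n\ge3$ steps. There is also an unknotted $n$-step path with the same ends, which rises by $1/n$ at each step and projects to a regular polygon.

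Extend both paths along the axis until they leave a large ball of non-integer radius. This gives two patterns, $\Pi_J$ of type $J$ and $\Pi_J^0$ unknotted. They have the same ball, the same number of steps, and the same first and last edges.

Fix the tolerance of $\Pi_J$, and then take that of $\Pi_J^0$ small enough. By (F3), wherever $\Pi_J^0$ occurs, the replacements of the path between its first and last edges that make $\Pi_J$ occur have measure at least some $c_J>0$.

Say that two occurrences *conflict* if their balls meet or they share an edge. Two occurrences of one pattern with sufficiently close centres must share an edge, because each ball is otherwise empty. It follows that an occurrence conflicts with only boundedly many occurrences of any given pattern. Let $\kappa_J$ bound the number of occurrences of $\Pi_J$ conflicting with one of them, counting itself.

Let $K$ have $m_J$ components of type $J$, with $J$ ranging over a fixed finite set. By Section 4.3, there are $\delta_J>0$ such that, for large $N$, at least half of the measure $Z_0(N)$ is carried by polygons with at least $\delta_JN$ occurrences of each $\Pi_J^0$.

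Provided that $n_{\rm p}(K)$ is at most a small constant times $N$, we can choose $m_J$ occurrences of each $\Pi_J^0$, with no conflicts, in at least
$$
\prod_J\frac{(\delta_JN/2)^{m_J}}{m_J!}
$$
ways. Replace them by occurrences of $\Pi_J$. The result has $N$ edges and type $K$.

By uniqueness of prime decomposition [20], a polygon of type $K$ has at most $m_J$ pairwise non-conflicting occurrences of $\Pi_J$. It therefore has at most $\kappa_Jm_J$ occurrences in all, and the chosen ones can be recovered in at most $2^{\kappa_Jm_J}$ ways. By (F2),
$$
Z_K(N)\prod_J2^{\kappa_Jm_J}\ \ge\ \tfrac12\,Z_0(N)\prod_J\frac{(c_J\delta_JN/2)^{m_J}}{m_J!}.
$$
This is (2), with $r_J=c_J\delta_J2^{-\kappa_J-1}$, and proves Theorem 1(b).

The argument allows $K$ to be a sum of $m=\lfloor\delta N\rfloor$ trefoils, for a small $\delta\le r_{3_1}/2$. Then (2) gives $1\ge2^{m-1}P_0(N)$, so $\lambda_0<0$. Together with Proposition 11 and (6), this proves Theorem 1(a), with $N_0=-1/\lambda_0$.

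Finally, (2) shows that $Z_K(N)\ge e^{\lambda_0N-o(N)}$ for every $K$. Proposition 6, with $1/2<\kappa<e^{\lambda_0}$, now gives Theorem 3. It also follows that $\lambda_K\ge\lambda_0>-\log2$, so Propositions 6 and 13 give the second part of Theorem 2. ∎

## 5. Discussion

We have shown that each prime component gains at least a factor of order $N$ in probability, relative to the unknot, in equilateral random polygons. The lower bound (2) has the product form expected if prime components arrive independently [7, 10]. We have also shown that the unknot has a finite characteristic length, and that unknotted polygons satisfy a pattern theorem, as proposed in [7].

Theorem 3 is a rigorous form of the idea that a topological constraint acts like excluded volume. Without any thickness, a polygon of fixed knot type occupies a volume proportional to its length.

Three limitations should be stated. First, we have not proved $P_K(N)\le CN^{n_{\rm p}(K)}P_0(N)$, or even that the exponential rates agree. That would require control of knots that are not localised. Second, our arguments do not show that the exponent $v_0$ exists, and they give no useful numerical values for $N_0$ or $r_J$. Third, for nontrivial $K$, Theorem 2 concerns the upper exponential rate, because the limit of $N^{-1}\log P_K(N)$ is not known to exist.

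## Appendix. Fox colourings of the double crown

A Fox colouring assigns a number to each arc of a diagram so that, at each crossing, the two under-arcs sum to twice the over-arc. Colourings that are constant on the boundary of a tangle were used to obstruct embeddings in the unknot by Krebes [16], who credits the idea to Silver; see also [17]. For unlinks we need one further observation.

*Every colouring modulo $7$ of a diagram of an unlink lifts to an integer colouring.* This is clear for a diagram without crossings. It holds in general because Reidemeister moves give bijections between colourings that commute with reduction modulo $7$.

**The diagram.** View the crown from above, with indices taken modulo $3$. The slanted rays of strands $i$ and $i+1$ cross in projection, at heights $-1-\sqrt3/10$ and $-1+\sqrt3/10$ respectively. So each slanted ray passes first over the preceding ray and then under the following one. Around the rim, the corners and the slanted ends appear in the order
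$$
\text{corner }1,\quad\text{end }3,\quad\text{corner }2,\quad\text{end }1,\quad\text{corner }3,\quad\text{end }2 .
$$

Lead the three vertical strands outwards, beneath everything else, and along the rim until they run side by side next to corner $2$. Strand $1$ passes under end $3$, and strand $3$ passes under end $1$. A double crown is drawn by following this diagram with a braid and then with the reflected diagram.

Let $a_i$ be the colour at corner $i$, let $c_i$ be the colour at its slanted end, and let $b_i$ be its colour on entering the braid. The crossing relations give
$$
c_i=2a_{i+1}-a_i,
$$
$$
b_1=2c_3-a_1=3a_1-2a_3,\qquad b_2=a_2,\qquad b_3=2c_1-a_3=4a_2-2a_1-a_3 .
$$
Consequently,
$$
b_1+8b_2-2b_3=7a_1. \tag{7}
$$
The same relations hold for the colours $a_i',b_i',c_i'$ of the reflected crown. By (3) and the definition of a double crown,
$$
(b_1',b_2',b_3')\equiv(b_1,b_2,b_3)+7(b_2-b_1)(1,1,0)\pmod{49}. \tag{8}
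$$

**Proof of Lemma 5.** Work modulo $7$, and set
$$
(a_1,a_2,a_3)=(a_1',a_2',a_3')=(4,2,1).
$$
By (8), the braid acts trivially modulo $7$, so this defines a colouring of the double crown. All six ends $c_i,c_i'$ have colour $0$, and $b_2-b_1\equiv-1$. The colouring extends by $0$ to any link containing the tangle.

If that link were an unlink, the colouring would lift to the integers. For the lift, (7) and (8) give
$$
7(a_1'-a_1)\equiv63(b_2-b_1)\pmod{49}.
$$
Hence $a_1'-a_1\equiv9(b_2-b_1)\equiv-9\not\equiv0\pmod7$. But $a_1'\equiv a_1\equiv4\pmod7$, a contradiction. ∎

## References

[1] Frisch H L and Wasserman E 1961 Chemical topology *J. Am. Chem. Soc.* **83** 3789

[2] Delbrück M 1962 Knotting problems in biology *Proc. Symp. Appl. Math.* **14** 55

[3] Sumners D W and Whittington S G 1988 Knots in self-avoiding walks *J. Phys. A* **21** 1689

[4] Pippenger N 1989 Knots in random walks *Discrete Appl. Math.* **25** 273

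[5] Diao Y, Pippenger N and Sumners D W 1994 On random knots *J. Knot Theory Ramif.* **3** 419

[6] Diao Y 1995 The knotting of equilateral polygons in $\mathbb R^3$ *J. Knot Theory Ramif.* **4** 189

[7] Xiong A, Taylor A J, Dennis M R and Whittington S G 2021 Knot probabilities in equilateral random polygons *J. Phys. A* **54** 405001

[8] Millett K C and Rawdon E J 2005 Universal characteristics of polygonal knot probabilities *Physical and Numerical Models in Knot Theory* (Singapore: World Scientific) ch 14

[9] Cantarella J, Schumacher H and Shonkwiler C 2024 A faster direct sampling algorithm for equilateral closed polygons and the probability of knotting, arXiv:2309.10163

[10] Cantarella J, Deguchi T, Schumacher H, Shonkwiler C and Uehara E 2026 Random knotting in very long off-lattice self-avoiding polygons, arXiv:2601.04102

[11] Kesten H 1963 On the number of self-avoiding walks *J. Math. Phys.* **4** 960

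[12] Orlandini E, Tesi M C, Janse van Rensburg E J and Whittington S G 1998 Asymptotics of knotted lattice polygons *J. Phys. A* **31** 5953

[13] Beaton N R, Ishihara K, Atapour M, Eng J W, Vazquez M, Shimokawa K and Soteros C E, Entanglement statistics of polymers in a lattice tube and unknotting of 4-plats, arXiv:2204.06186

[14] Chapman H 2018 Slipknotting in random diagrams, arXiv:1803.07114

[15] Madras N 1999 A pattern theorem for lattice clusters *Ann. Comb.* **3** 357

[16] Krebes D A 1999 An obstruction to embedding 4-tangles in links *J. Knot Theory Ramif.* **8** 321

[17] Kauffman L H and Lopes P 2019 The prevalence of persistent tangles, arXiv:1904.05951

[18] de Bruijn N G and Erdős P 1952 Some linear and some quadratic recursion formulas II *Indag. Math.* **14** 152

[19] Füredi Z and Ruzsa I Z 2018 Nearly subadditive sequences, arXiv:1810.11723

[20] Schubert H 1949 Die eindeutige Zerlegbarkeit eines Knotens in Primknoten *Sitzungsber. Heidelberger Akad. Wiss. Math.-Nat. Kl.* no 3, 57
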